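\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A level set proof of free boundary smoothness for the $p$-Laplacian evolution equation and the $\alpha$-Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Chau-Weinkove on smoothness up to the free boundary for a short time. A level set function moves both problems to a flat slab, where one energy inequality and Galerkin's method solve the nonlinear equation directly.
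\end{abstract}

\maketitle

\section{Introduction}

Chau-Weinkove \cite{CW2} proved that, for smooth nondegenerate initial data, the $p$-Laplacian evolution equation and the $\alpha$-Gauss curvature flow with a flat side stay smooth up to their free boundaries for a short time. They pass to a fixed domain, compute the linearized equation, and apply the Nash-Moser theorem. The linear theory this requires is developed in \cite{CW1}, using a regularization of high order and tame estimates.

In this paper we prove both theorems without the Nash-Moser theorem and without any linear theory of degenerate equations. There are two simplifications. First, we describe the graph of the solution as the zero set of a function on a flat slab. No boundary charts are needed, and the condition to be checked at the boundary becomes a one-line computation for each equation. Second, the resulting nonlinear equation satisfies an $H^k$ energy inequality with no loss of derivatives. The inequality survives projection to finite dimensions, so the solution is a limit of solutions of ordinary differential equations.

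We now state the results. Let $p>2$ and let $u\ge0$ solve
\begin{equation}\label{plap}
u_t=\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)\quad\text{on }\R^n\times(0,\infty).
\end{equation}
In terms of the pressure $g=\frac{p-1}{p-2}\,u^{\frac{p-2}{p-1}}$, the equation reads
\begin{equation}\label{plapg}
g_t=\frac{p-2}{p-1}\,g\,\Delta_pg+|\nabla g|^p.
\end{equation}
Let $\Omega_0\subset\R^n$ be a smooth bounded domain. Suppose that the initial pressure $g_0$ is smooth on $\ov\Omega_0$, positive in $\Omega_0$ and zero elsewhere, with $\nabla g_0\ne0$ on $\partial\Omega_0$. Let $g$ be the pressure of the continuous weak solution \cite{DB,DBH}, and put $\Omega_t=\{g(\cdot,t)>0\}$.

\begin{theorem}\label{thmp}
For some $T>0$, the boundaries $\partial\Omega_t$, $0\le t\le T$, form a smooth family of smooth hypersurfaces. In a neighborhood of $\bigcup_{t\in[0,T]}\partial\Omega_t\times\{t\}$ in $\bigcup_{t\in[0,T]}\ov\Omega_t\times\{t\}$, the pressure is a smooth classical solution of \eqref{plapg}.
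\end{theorem}

Smoothness for $t>0$, starting from less regular data, was obtained earlier by Daskalopoulos-Hamilton \cite{DHp} and Lee-Petrosyan-V\'azquez \cite{LPV}. Those proofs build on the estimates for degenerate model operators in \cite{DH98,Koch}.

For the second result, let $\Sigma\subset\{x_{n+1}\ge0\}$ be a closed convex hypersurface in $\R^{n+1}$ whose intersection with $\{x_{n+1}=0\}=\R^n$ is $\ov\Sigma_1$. Here $\Sigma_1$ is a domain whose boundary is smooth and has positive principal curvatures. Let $\Sigma^t$ be the weak solution \cite{A,DS} of the $\alpha$-Gauss curvature flow from $\Sigma$, which moves inward with normal speed $K^\alpha$, where $K$ is the Gauss curvature. We assume that
\[
\alpha>\frac1n,\qquad \sigma:=n-\frac1\alpha,\qquad \frac2\sigma\in\mathbb{Z}^+.
\]
Write the lower part of $\Sigma^t$ as a graph $x_{n+1}=u(x,t)$, and set
\[
g=\Big(\frac{\sigma+1}{\sigma}\,u\Big)^{\frac{\sigma}{\sigma+1}}.
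\]
Let $W_0$ be a neighborhood of $\ov\Sigma_1$ whose closure lies in the interior of the projection of $\Sigma$. Suppose that $g_0=g(\cdot,0)$ is smooth on $\ov W_0\setminus\Sigma_1$, with $\nabla g_0\neq0$ on $\partial\Sigma_1$, and that $\Sigma$ is smooth with $K>0$ near each point of the graph over $\ov W_0\setminus\ov\Sigma_1$.

\begin{theorem}\label{thmG}
For some $T>0$ and all $t\in[0,T]$, the hypersurface $\Sigma^t$ has a flat side, which is the closure of a domain $\Sigma_1^t$ in $\{x_{n+1}=0\}$. The boundaries $\partial\Sigma^t_1$ form a smooth family of smooth hypersurfaces of $\R^n$, and $g$ is smooth on $\bigcup_{t\in[0,T]}(\ov W_0\setminus\Sigma_1^t)\times\{t\}$.
\end{theorem}

\begin{remark}
The condition $K>0$ is the ellipticity away from the flat side that is also used in \cite[Section 3.2]{CW2}. It follows from the other assumptions when $W_0$ is small, and it plays no role in our proof near the free boundary. Elsewhere it cannot be omitted, since $u_t(\cdot,0)$ contains the factor $(\det\nabla^2u_0)^\alpha$. Of the rest of $\Sigma$ we require only convexity.
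\end{remark}

Flat sides were introduced by Hamilton \cite{H}. Smoothness for $t>0$ is due to Daskalopoulos-Hamilton \cite{DH99} for $n=2$ and $\alpha=1$, and to Huang-Wang-Zhou \cite{HWZ,HWZ2} in general; see also \cite{KLR}.

Several of our ingredients are borrowed. Energy estimates under Fichera's condition \cite{F} go back to Kohn-Nirenberg \cite{KN} and are the basis of \cite{CW1}. Galerkin's method in the $H^k$ inner product was used for the Euler equations by Temam \cite{Te} and Kato-Lai \cite{KL}. The level set method \cite{OS,ES,CGG} has been applied to graphs of solutions before, for example in \cite{GS}. From \cite{CW2} we take the idea of altering the equation away from the free boundary by a term built from the weak solution. We use no result of \cite{CW1,CW2}. The only parabolic regularity theory we quote is interior regularity (\cite{W} and the classical Schauder estimates), which is applied at a positive distance from the free boundary.

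The paper is arranged as follows. Section \ref{secfixed} proves an existence theorem on the slab, and Section \ref{seclevel} applies it to the level set function. In Section \ref{secweak} we show that the smooth solution so obtained is the weak solution. Theorems \ref{thmp} and \ref{thmG} are deduced in Sections \ref{secp} and \ref{secG}.

\section{Short time existence on a fixed domain}\label{secfixed}

Let $M=\T^n\times[0,\ell]$, with coordinates $(x,y)$, where $\T^n=\R^n/L\mathbb{Z}^n$ for some $L>0$. In this section indices run from $0$ to $n$, the index $0$ refers to $y$, and $D$ is the gradient on $M$. We consider
\begin{equation}\label{hG}
h_t=G[h]:=G(D^2h,Dh,x,y,t),\qquad h(\cdot,0)=0,
\end{equation}
with no boundary condition. The function $G$ is smooth for $|D^2h|+|Dh|\le\delta$, $(x,y)\in M$ and $0\le t\le\tau$, and it vanishes for $y$ near $\ell$. Write $a^{ij}=a^{ji}=\partial G/\partial h_{ij}$ and $b^i=\partial G/\partial h_i$. We assume:
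\begin{enumerate}
\item[(E)] $(a^{ij})\ge0$ everywhere;
\item[(A)] $a^{00}=0$ whenever $y=0$;
\item[(B)] $b^0-\partial a^{00}/\partial y>0$ when $y=t=0$, $Dh=0$ and $D^2h=0$.
\end{enumerate}
The last of these is Fichera's condition. Note that (E) allows arbitrary degeneracy in the interior.

\begin{theorem}\label{thmfixed}
Under these assumptions, \eqref{hG} has a solution $h\in C^\infty(M\times[0,T])$ for some $T>0$.
\end{theorem}

Decreasing $\delta$ and $\tau$, we may suppose that the expression in (B) is at least $c>0$ whenever $y=0$. Call $h$ \emph{admissible} if $\|h\|_{C^4}:=\sum_{j\le4}\sup|D^jh|\le\delta$. Evaluated at an admissible $h$ and a fixed time, $a^{ij}$ and $b^i$ are uniformly bounded in $C^2(M)$, and
\begin{equation}\label{bdry}
a^{0j}=0,\qquad \partial_0a^{00}\ge0,\qquad b^0-\partial_ja^{0j}\ge c\qquad\text{on }\{y=0\}.
\end{equation}
The first two statements follow from (E) and (A). For the third, the tangential derivatives of $a^{0j}$ vanish, and by (A) the total derivative $\partial_0a^{00}$ equals the partial derivative in (B).

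Integrating by parts twice and using \eqref{bdry}, we have for every $w\in C^2(M)$,
\begin{equation}\label{basic}
\begin{split}
2\int_Mw\,(a^{ij}w_{ij}+b^iw_i)&=-2\int_Ma^{ij}w_iw_j+\int_M(b^i-\partial_ja^{ij})\,\partial_i(w^2)\\
&\le C\int_Mw^2-c\int_{y=0}w^2.
\end{split}
\end{equation}
We now prove the corresponding inequality for higher derivatives. Fix an integer $k_0>4+(n+1)/2$, so that $H^{k_0}(M)$ embeds compactly in $C^4(M)$.

\begin{lemma}\label{energy}
For each $k\ge k_0$ there are constants $\lambda,C_k>0$ such that the inner product
\[
\langle h,w\rangle_k=\int_Mhw+\sum_{|\gamma|=k}\lambda^{\gamma_0}\int_M\partial^\gamma h\,\partial^\gamma w
\]
on $H^k(M)$ satisfies $2\langle h,G[h]\rangle_k\le C_k(1+\|h\|_k^2)$ for all smooth admissible $h$ and all $t\in[0,\tau]$.
\end{lemma}

\begin{proof}
Below, $C$ depends only on $G$, $M$ and $k$. Let $|\gamma|=k$ and $w=\partial^\gamma h$. Collecting the terms which contain more than $k$ derivatives of $h$, we have
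\begin{equation}\label{chain}
\partial^\gamma G[h]=a^{ij}w_{ij}+b^iw_i+\sum_l\gamma_l\,(\partial_la^{ij})\,\partial^{\gamma-e_l}h_{ij}+R,\qquad \|R\|_{L^2}\le C(1+\|h\|_{H^k}).
\end{equation}
To see the bound on $R$, put $J=(D^2h,Dh,x,y)$. By the chain rule, each term of $R$ is a bounded function times either a derivative of $h$ of order $k$, or a product of factors $\partial^{\beta}J$ with $1\le|\beta|\le k-2$ and orders adding up to $k$. Factors with $|\beta|\le2$ are bounded. The others are derivatives of the bounded function $D^2J$, of total order at most $k-4$. Now apply Moser's inequality \cite[Chapter 13, \S3]{Ta},
\[
\|\partial^{\beta_1}f_1\cdots\partial^{\beta_m}f_m\|_{L^2}\le C\|f\|_{L^\infty}^{m-1}\|f\|_{H^s},\qquad f=(f_1,\dots,f_m),\quad \textstyle\sum|\beta_\nu|\le s,
\]
with $s=k-4$.

Multiply \eqref{chain} by $2w$ and integrate. The first two terms are controlled by \eqref{basic}. For a term of the sum, fix $l$ with $\gamma_l\ge1$ and put $f=\partial^{\gamma-e_l}h$ and $c^{ij}=\partial_la^{ij}$, so that $w=f_l$. Since
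\[
2f_lf_{ij}=\partial_i(f_lf_j)+\partial_j(f_lf_i)-\partial_l(f_if_j),
\]
one integration by parts gives
\[
2\int_Mc^{ij}f_lf_{ij}\le C\|h\|^2_{H^k}+\int_{y=0}\big(\delta_{l0}\,c^{ij}f_if_j-2c^{0j}f_lf_j\big).
\]
If $l\ne0$, the boundary integrand vanishes by \eqref{bdry}. If $l=0$, it equals
\[
\sum_{i,j\ge1}c^{ij}f_if_j-c^{00}f_0^2\le C\sum_{i\ge1}f_i^2,
\]
again by \eqref{bdry}. Each $f_i$ on the right is a derivative of $h$ of order $k$ with one $y$-derivative fewer than $w$.

Let $B_m$ be the sum of $\int_{y=0}(\partial^\gamma h)^2$ over $|\gamma|=k$ with $\gamma_0=m$, and let $B_{-1}=0$. For $0<\lambda\le1$ we have shown that
\[
2\langle h,G[h]\rangle_k\le C(1+\|h\|_{H^k}^2)+\sum_{m=0}^k\lambda^m(CB_{m-1}-cB_m).
\]
If $\lambda\le c/C$, the last sum is nonpositive. Since $\|\cdot\|_k$ is equivalent to the $H^k$ norm, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfixed}]
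Fix $k\ge k_0$. As $H^k$ is compactly embedded in $L^2$, there is an orthonormal basis $\phi_1,\phi_2,\dots$ of $L^2(M)$ and numbers $\Lambda_j\to\infty$ with
\[
\langle \phi_j,w\rangle_k=\Lambda_j\int_M\phi_jw\qquad\text{for all }w\in H^k.
\]
The $\phi_j$ are smooth on $M$. Indeed, the eigenspaces are finite dimensional and invariant under translations of $\T^n$. Hence $\phi_j$ is a finite sum of terms $e^{\sqrt{-1}\,\xi\cdot x}\phi(y)$, where each $\phi$ solves a linear ordinary differential equation of order $2k$ with constant coefficients. The $L^2$ projection $\Pi_m$ onto the span of $\phi_1,\dots,\phi_m$ is also orthogonal for $\langle\cdot,\cdot\rangle_k$.

In this span, solve the ordinary differential equation
\[
\partial_th_m=\Pi_mG[h_m],\qquad h_m(0)=0,
\]
up to the first time $\tau_m$ at which $\|h_m\|_{C^4}=\delta$, with $\tau_m=\tau$ if there is no such time. On $[0,\tau_m]$, Lemma \ref{energy} gives
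\[
\frac{d}{dt}\|h_m\|_k^2=2\langle h_m,G[h_m]\rangle_k\le C_k(1+\|h_m\|_k^2),\qquad\text{and also}\qquad\|\partial_th_m\|_{L^2}\le C.
\]
Extend $h_m$ to be constant in time after $\tau_m$. The $h_m$ are then bounded in $H^k$ and uniformly Lipschitz in time with values in $L^2$. By Arzel\`a-Ascoli, along a subsequence $h_m\to h^{(k)}$ in $C([0,\tau];C^4(M))$ and $\tau_m\to T_k$. The limit is admissible and bounded in $H^k$. Passing to the limit in $h_m(t)=\int_0^t\Pi_mG[h_m]\,ds$, we see that it solves \eqref{hG} on $[0,T_k]$. Moreover,
\begin{equation}\label{alt}
\text{either}\quad T_k=\tau\quad\text{or}\quad\|h^{(k)}(T_k)\|_{C^4}=\delta.
\end{equation}
In particular $T_k>0$.

It remains to find a time independent of $k$. The difference $w$ of two admissible solutions satisfies $w_t=a^{ij}w_{ij}+b^iw_i$, with the coefficients averaged over the segment joining the two solutions. By \eqref{basic}, $\frac{d}{dt}\int w^2\le C\int w^2$, and so $w=0$. Thus $h^{(k)}=h^{(k_0)}$ on $[0,\min(T_k,T_{k_0})]$. Choose $0<T\le T_{k_0}$ so that $h:=h^{(k_0)}$ satisfies $\|h\|_{C^4}<\delta$ on $[0,T]$. Then \eqref{alt} forces $T_k\ge T$ for all $k$. Hence $h$ is bounded in every $H^k$ on $[0,T]$, and by interpolation it is continuous in time with values in every $C^j(M)$. The equation now gives smoothness in $t$.
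\end{proof}

\section{The level set equation}\label{seclevel}

From now on indices run from $1$ to $n$, and $\nabla$ is the gradient in $x$. We consider equations
\begin{equation}\label{gF}
g_t=F(\nabla^2g,\nabla g,g,x,t),\qquad F=F(A,q,y,x,t).
\end{equation}
Write $F^{ij}=\partial F/\partial A_{ij}$, and at $y=0$ define
\begin{equation}\label{defB}
\mathcal B(F)=\frac{d}{ds}\bigg|_{s=1}\frac{F(sA,sq,0,x,t)}{s}-\frac{\partial F^{ij}}{\partial y}\,q_iq_j.
\end{equation}

\begin{proposition}\label{proplevel}
Let $v\in C^\infty(\T^n)$. Suppose that $F$ is smooth on the set
\[
|A-\nabla^2v(x)|+|q-\nabla v(x)|\le\delta,\qquad x\in\T^n,\qquad 0\le y\le\ell,\qquad 0\le t\le\tau,
\]
and vanishes for $y$ near $\ell$. Suppose also that $(F^{ij})\ge0$, and that
\begin{equation}\label{AB}
F^{ij}q_iq_j=0\quad\text{and}\quad\mathcal B(F)>0\qquad\text{when }y=0.
\end{equation}
Then for some $T>0$ there is $\tilde g\in C^\infty(\T^n\times[0,T])$, with $\tilde g(\cdot,0)=v$, which solves \eqref{gF} wherever $0\le\tilde g\le\ell$.
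\end{proposition}

\begin{proof}
We look for the graph of $\tilde g$ as the zero set of $\varphi=v(x)-y+h(x,y,t)$. Put
\[
q_i=-\frac{\varphi_i}{\varphi_y},\qquad A_{ij}=-\frac{\varphi_{ij}+q_i\varphi_{jy}+q_j\varphi_{iy}+q_iq_j\varphi_{yy}}{\varphi_y}.
\]
If $\varphi(x,\tilde g(x,t),t)=0$ and $\varphi_y\neq0$, then differentiation gives $\nabla\tilde g=q$, $\nabla^2\tilde g=A$ and $\tilde g_t=-\varphi_t/\varphi_y$. So we wish to solve
\[
h_t=G[h]:=-\varphi_y\,F(A,q,y,x,t)\quad\text{on }M,\qquad h(\cdot,0)=0.
\]
The symbol of the linearization of $G$ is $F^{ij}(\xi_i+q_i\xi_0)(\xi_j+q_j\xi_0)$. This gives (E), and also (A), because $a^{00}=F^{ij}q_iq_j$. To compute $b^0$ at $h=0$, set $h_y=1-1/s$ and keep all other derivatives of $h$ equal to zero. Then $G=s^{-1}F(s\nabla^2v,s\nabla v,y,x,t)$, and $dh_y/ds=1$ at $s=1$. Hence the expression in (B) is exactly $\mathcal B(F)$.

Theorem \ref{thmfixed} now gives a smooth solution $h$. Extend it smoothly to $y\in\R$, with compact support in $y$ and with $h(\cdot,0)=0$. Decrease $T$ so that $\varphi_y\le-1/2$. By the implicit function theorem, the zero set of $\varphi$ is the graph of a smooth function $\tilde g$, which has the required properties.
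\end{proof}

\section{Identification with the weak solution}\label{secweak}

Both of our equations have the form
\begin{equation}\label{uH}
u_t=H[u]:=H(\nabla^2u,\nabla u),
\end{equation}
where $H(A,q)$ is continuous and nondecreasing in $A$. Throughout this section, $W\subset\R^n$ is open, and $u\in C(W\times[0,\tau])$ is a viscosity solution of \eqref{uH} for $t>0$, with initial value $u_0$. This means that if $\psi$ is smooth and $u-\psi$ has a local maximum at a point, relative to earlier and equal times, then $\psi_t\le H[\psi]$ there. The reverse inequality holds at a minimum.

\subsection{Away from the free boundary}
We use the interior regularity theorem of Y. Wang \cite[Theorem 1.1]{W}, which is the parabolic version of a theorem of Savin \cite{S}. Combined with the Schauder estimates, it says the following.

\smallskip
\emph{Let $\tilde H(A,q,x,t)$ be continuous and nondecreasing in $A$, with $\tilde H(0,0,x,t)=0$, for $(x,t)$ in a cylinder $Q=B_\rho\times(t_0-\rho^2,t_0]$. Suppose that $\tilde H$ is smooth and uniformly elliptic for $|A|,|q|\le\delta$. There is $\eta>0$ such that every viscosity solution of $w_t=\tilde H[w]$ in $Q$ with $|w|\le\eta$ is smooth in $B_{\rho/2}\times(t_0-\rho^2/4,t_0]$. The constant $\eta$ depends only on $n$, $\rho$, $\delta$, and the ellipticity constants and $C^2$ norm of $\tilde H$ for $|A|,|q|\le\delta$.}

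\begin{lemma}\label{interior}
Suppose that $u_0$ is smooth near $\bar x\in W$, and that $H$ is smooth with $(\partial H/\partial A_{ij})>0$ near $(\nabla^2u_0(\bar x),\nabla u_0(\bar x))$. Then $u$ is smooth on $B\times[0,T]$ for some ball $B$ centered at $\bar x$ and some $T>0$.
\end{lemma}

\begin{proof}
Near $\bar x$ there is a smooth short time solution $\bar u$ of \eqref{uH} with initial value $u_0$. This is classical, and it also follows from Theorem \ref{thmfixed}. Indeed, take
\[
G=\chi(x,y)\,H[u_0+h]+\zeta(y)h_y,\qquad \bar u=u_0+h|_{y=\ell/2},
\]
where $\chi$ and $\zeta$ are cut-off functions of small support, equal to $1$ near $(\bar x,\ell/2)$ and near $0$ respectively.

Extend $\bar u$ smoothly to negative times, and define
\[
\tilde H(A,q,x,t)=H(\nabla^2\bar u+A,\nabla\bar u+q)-H[\bar u].
\]
For small $\rho$, this satisfies the hypotheses above uniformly on $B_\rho(\bar x)\times[-\rho^2,\rho^2]$. Let $w=u-\bar u$ for $t\ge0$ and $w=0$ for $t\le0$. Then $w$ is a continuous viscosity solution of $w_t=\tilde H[w]$. If $0<T<\rho^2/4$ is small enough, then $|w|\le\eta$ for $t\le T$. Wang's theorem with $t_0=T$ completes the proof.
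\end{proof}

\subsection{Near the free boundary}
Suppose now that $u=U(g)$, where $g\ge0$ and $U(s)=c_0s_+^{1+\mu}$ for constants $c_0,\mu>0$. Where $g$ is smooth and positive, \eqref{uH} is equivalent to \eqref{gF} with
\begin{equation}\label{FH}
F(A,q,y)=\frac{H\big(U'(y)A+U''(y)\,q\otimes q,\ U'(y)q\big)}{U'(y)},\qquad y>0.
\end{equation}
Assume that $Z=\{g_0=0\}$ is closed in $\R^n$, with compact smooth boundary $\Gamma$, and that $u$ vanishes on $Z\times[0,\tau]$ outside a compact set. Assume also that $g_0=v_+$ near $\Gamma$, for a smooth function $v$ with $v=0$ and $\nabla v\ne0$ on $\Gamma$. We impose two conditions on the equation.
\begin{enumerate}
\item[(F1)] Near each point $(\nabla^2v(x),\nabla v(x),0)$ with $x\in\Gamma$, the function $F$ is smooth up to $y=0$, has $(F^{ij})>0$ for $y>0$, and satisfies \eqref{AB}.
\item[(F2)] For each $R>0$ there is $C$ such that $|H(aA+b\,q\otimes q,\,aq)|\le C\ve^\mu$ whenever $0<\ve\le1$, $|A|,|q|\le R$, $|a|\le R\ve^\mu$ and $|b|\le R\ve^{\mu-1}$.
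\end{enumerate}

\begin{theorem}\label{thmgeneral}
Under these assumptions there are $T>0$, a compact neighborhood $N$ of $\Gamma$, and a smooth function $\tilde g$ on $N\times[0,T]$, such that for $0\le t\le T$,
\[
g=\tilde g_+\ \text{ on }N,\qquad g=0\ \text{ on }Z\setminus N.
\]
Moreover $\tilde g(\cdot,0)=v$, $\nabla\tilde g\ne0$, $\tilde g$ does not vanish on $\partial N$, and $\tilde g$ solves \eqref{gF} where $\tilde g\ge0$.
\end{theorem}

\begin{proof}
Let $N\subset W$ be the collar $\{|v|\le3r\}$ around $\Gamma$, and let $\ell=5r$. Choose $r$ and $\delta$ so small that $g_0=v_+$ and $\nabla v\neq0$ near $N$, and that the properties in (F1) hold for $x$ near $N$, $|A-\nabla^2v(x)|+|q-\nabla v(x)|\le\delta$ and $0\le y\le\ell$. Put
\[
S=\{x\in N:\ v(x)\ge2r\}.
\]
By \eqref{FH} and (F1), Lemma \ref{interior} applies at every point of $S$. So after decreasing $\tau$, the function $u$ is smooth near $S\times[0,\tau]$.

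We first construct $\tilde g$. Place $N$ in a large torus $\T^n$, and extend $v$ smoothly from $N$ to $\T^n$. Choose smooth functions $\chi$, $\zeta$ and $f$, with $0\le\chi,\zeta\le1$, as follows.
\begin{itemize}
\item $\chi(x)$ is supported in the interior of $N$, and equals $1$ at the points of $N$ where $|v|\le2r$.
\item $\zeta(y)$ equals $1$ for $y\le4r$ and vanishes near $\ell$.
\item $f(x,y,t)$ equals $-1$ for $y$ near $0$, and equals $u_t(x,t)/U'(y)$ for $x\in S$ and $y\ge r$.
\end{itemize}
The function
\[
\hat F=\zeta\,\big(\chi F+(1-\chi)f\big)
\]
satisfies the hypotheses of Proposition \ref{proplevel}, since $\mathcal B(\hat F)=\chi\mathcal B(F)+(1-\chi)>0$. Let $\tilde g$ be the resulting solution, restricted to $N$. Decrease $T$ so that $|\tilde g-v|<r$ and $\nabla\tilde g\ne0$. Then $\tilde g<4r$ on $N$, $\tilde g>r$ on $S$, and $\tilde g<0$ where $v\le-r$.

Let $\mathcal D=Z\cup N$, and define $\tilde u=U(\tilde g)$ on $N$ and $\tilde u=0$ on $Z\setminus N$. Redefine $\chi$ to be $1$ on $Z$, so that $\chi=1$ on $\mathcal D\setminus S$. By \eqref{FH} and the choice of $f$,
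\begin{equation}\label{modified}
\tilde u_t=\chi H[\tilde u]+(1-\chi)u_t\qquad\text{where }\tilde g>0,
\end{equation}
where the last term is present only on $S$. We have $\tilde u=u$ at $t=0$. We also have $\tilde u=u$ on $\partial\mathcal D=\{x\in N: v=3r\}$, because $\chi=0$ there.

We claim that $\tilde u=u$ on $\mathcal D\times[0,T]$. Since $\tilde u$ need not be $C^2$, we smooth it. Let $\theta$ be a smooth function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $0<\ve<\min(r,1)$ put
\[
U_\ve(s)=\theta(s/\ve)\,U(s),\qquad \psi=U_\ve(\tilde g)\ \text{ on }N,\qquad\psi=0\ \text{ on }Z\setminus N.
\]
Then $\psi$ is smooth and $|\psi-\tilde u|\le C\ve^{1+\mu}$. Where $\tilde g\ge\ve$, and in particular on $S$, the function $\psi$ equals $\tilde u$ and satisfies \eqref{modified}. For $s\le\ve$ we have $|U_\ve'|\le C\ve^\mu$ and $|U_\ve''|\le C\ve^{\mu-1}$. So on the rest of $\mathcal D\times[0,T]$, condition (F2) gives $|\psi_t|+|H[\psi]|\le C\ve^\mu$. Therefore
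\begin{equation}\label{approx}
|\psi_t-\chi H[\psi]-(1-\chi)u_t|\le\omega:=C\ve^\mu\qquad\text{on }\mathcal D\times[0,T].
\end{equation}

As $u-\psi$ has compact support in $\mathcal D\times[0,T]$, the function $u-\psi-2\omega t$ attains its maximum on this set. Suppose it does so at a point with $t>0$ and $x\notin\partial\mathcal D$. There $\psi_t+2\omega\le H[\psi]$, since $u$ is a viscosity solution. If $x\in S$, then also $\psi_t+2\omega\le u_t$. In either case
\[
\psi_t+2\omega\le\chi H[\psi]+(1-\chi)u_t,
\]
which contradicts \eqref{approx}. So the maximum occurs at $t=0$ or on $\partial\mathcal D$, and $u-\psi\le2\omega T+C\ve^{1+\mu}$. Considering the minimum of $u-\psi+2\omega t$ gives the same bound for $\psi-u$. Letting $\ve\to0$ proves the claim.

Finally, $\tilde g$ solves \eqref{gF} on $S$ because $u$ is a smooth solution of \eqref{uH} there. At the other points where $\tilde g\ge0$ we have $\hat F=F$.
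\end{proof}

\section{The $p$-Laplacian evolution equation}\label{secp}

\begin{proof}[Proof of Theorem \ref{thmp}]
Equation \eqref{plap} is \eqref{uH} with
\[
H(A,q)=|q|^{p-2}\tr A+(p-2)|q|^{p-4}A(q,q),\qquad H(A,0)=0.
\]
The continuous weak solution is a viscosity solution \cite[Corollary 4.5]{JLM}, and it has compact support on bounded time intervals \cite{DB}. Take $W=\R^n$, $Z=\R^n\setminus\Omega_0$ and $\mu=1/(p-2)$, and let $v$ be a smooth extension of $g_0|_{\ov\Omega_0}$.

By \eqref{plapg},
\[
F(A,q,y)=\frac{p-2}{p-1}\,y\,H(A,q)+|q|^p.
\]
For $q\ne0$ this is smooth, and $(F^{ij})>0$ when $y>0$. We have $F^{ij}q_iq_j=(p-2)\,y\,|q|^p$ and $F(sA,sq,0)=s^p|q|^p$. Hence
\[
\mathcal B(F)=(p-1)|q|^p-(p-2)|q|^p=|q|^p>0,
\]
and (F1) holds. For (F2),
\[
|H(aA+b\,q\otimes q,aq)|\le C|a|^{p-2}(|a|+|b|)\le C\ve^\mu.
\]

We may therefore apply Theorem \ref{thmgeneral}. By continuity, $g>0$ on the compact set $\ov{\Omega_0\setminus N}\subset\Omega_0$ for $t\le T$, after decreasing $T$. Thus $\partial\Omega_t=\{\tilde g(\cdot,t)=0\}$, and $g=\tilde g$ on $\ov\Omega_t\cap N$. Since $\tilde g$ is smooth and $\nabla\tilde g\ne0$, the theorem follows.
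\end{proof}

\section{The $\alpha$-Gauss curvature flow with a flat side}\label{secG}

\begin{proof}[Proof of Theorem \ref{thmG}]
For convex graphs, the flow is \eqref{uH} with
\[
H(A,q)=\frac{(\det_+A)^\alpha}{(1+|q|^2)^\beta},\qquad\beta=\frac{(n+2)\alpha-1}{2},
\]
where $\det_+A$ is the product of the positive parts of the eigenvalues of $A$. The weak solution $\Sigma^t$ is continuous in $t$, and is a Hausdorff limit of smooth strictly convex solutions \cite{A}. So on a neighborhood $W$ of $\ov W_0$, and for a short time, $u$ is a uniform limit of smooth solutions of \eqref{uH}. It is therefore a viscosity solution, and it is nondecreasing in $t$. Take $Z=\ov\Sigma_1$, $\mu=1/\sigma$ and $U(s)=\frac{\sigma}{\sigma+1}s_+^{1+\mu}$, and let $v$ be a smooth extension of $g_0|_{\ov W_0\setminus\Sigma_1}$ across $\partial\Sigma_1$.

Write $\cof A$ for the cofactor matrix, and recall that
\begin{equation}\label{det}
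\det(aA+b\,q\otimes q)=a^n\det A+a^{n-1}b\,\cof A(q,q).
\end{equation}
In the range of (F2) this is $O(\ve^{n\mu-1})$. Since $(n\mu-1)\alpha=\mu$, condition (F2) holds.

For (F1), note that $\partial\Sigma_1$ has positive principal curvatures and $\nabla v$ points out of $\Sigma_1$. Hence $A$ is positive definite on $q^\perp$ for $(A,q)$ near $(\nabla^2v(x),\nabla v(x))$, $x\in\partial\Sigma_1$. For such $(A,q)$ we have $\cof A(q,q)=|q|^2\det(A|_{q^\perp})>0$, and so
\[
P:=y\det\Big(A+\frac{q\otimes q}{\sigma y}\Big)=y\det A+\frac1\sigma\cof A(q,q)
\]
is positive for small $y\geq0$. For small $y>0$, the matrix $A+q\otimes q/(\sigma y)$ is thus positive definite on a hyperplane and has positive determinant, so it is positive definite. It follows from \eqref{FH} that $(F^{ij})>0$, and that
\[
F(A,q,y)=\frac{P^\alpha}{(1+y^{2/\sigma}|q|^2)^\beta}.
\]
This is smooth up to $y=0$ because $2/\sigma\in\mathbb{Z}^+$.

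Replacing $A$ by $A+s\,q\otimes q$ adds $sy\cof A(q,q)$ to $P$, by \eqref{det}. Hence
\[
F^{ij}q_iq_j=\alpha F\,\frac{y\cof A(q,q)}{P}=\alpha\sigma F\,y+O(y^2).
\]
Also, $F(A,q,0)$ is homogeneous of degree $(n+1)\alpha$ in $(A,q)$. Since $\alpha\sigma=n\alpha-1$,
\[
\mathcal B(F)=\big((n+1)\alpha-1\big)F-\alpha\sigma F=\alpha F>0,
\]
and (F1) holds.

Now apply Theorem \ref{thmgeneral}. As $u\ge u_0$, the flat side at time $t$ lies in $Z$, and so it equals $(Z\setminus N)\cup\{\tilde g(\cdot,t)\le0\}$. This set is convex. Its interior $\Sigma_1^t$ has boundary $\{\tilde g(\cdot,t)=0\}$, which is smooth and varies smoothly with $t$. On $N\setminus\Sigma_1^t$ we have $g=\tilde g$, which is smooth. Finally, on the compact set $\ov W_0\setminus\operatorname{int}(Z\cup N)$ we have $u_0>0$ and $\nabla^2u_0>0$. After decreasing $T$, Lemma \ref{interior} shows that $u$, and hence $g$, is smooth near this set for $0\le t\le T$.
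\end{proof}

\end{document}
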